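\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[linesnumbered,vlined,ruled,algo2e]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newdefinition{example}{Example}
\newdefinition{defn}{Definition}
\newproof{proof}{Proof}

\newcommand{\OO}{\mathrm{O}}
\newcommand{\rev}[1]{#1^{\mathrm{R}}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\Sk}{\mathit{Sk}}
\newcommand{\Mask}{\mathit{Mask}}
\newcommand{\Root}{\mathit{root}}
\newcommand{\Left}{\mathit{left}}
\SetArgSty{textrm}

\begin{document}
\begin{frontmatter}
\title{Optimal Real-Time Algorithm for \\ Inferring the Shortest Path from a Packed Walk Label}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of finding the smallest edge-labeled path graph on which a given string is the output of a walk.
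For end-to-end walks, Narisada, Hendrian, Yoshinaka and Shinohara solved it online in $\OO(n)$ total time.
This paper gives a deterministic word RAM algorithm that, after $\OO(\sqrt n)$ preprocessing, reads $\log_\sigma n$ letters at a time and updates the path in constant \emph{worst-case} time, where $\sigma$ is the alphabet size.
Its total time $\OO(n/\log_\sigma n)$ is optimal.
The same bounds hold for general walks, and the smallest cycle is found offline in the same total time.
\end{abstract}
\end{frontmatter}

\section{Introduction}
A walk on an edge-labeled undirected multigraph spells a string, called its \emph{output}.
In \emph{minimum graph inference from a walk}, introduced by Aslam and Rivest~\cite{AR}, we are given a string $T$ of length $n$ and look for a graph with the fewest vertices, within a prescribed class, that has a walk with output $T$.
The problem is NP-hard for graphs of degree at most $k$ for every $k\ge3$~\cite{Rag}, and is tractable for trees of unbounded degree~\cite{MM}.
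Pratt-Hartmann~\cite{PH} studied a vertex-labeled analogue for paths.

For paths and cycles, the basic case is that of an \emph{end-to-end} walk, which leads from one end of a path to the other.
Aslam and Rivest showed that the minimum path is then obtained by contracting substrings $x\rev{x}x$, called Z-shapes, to $x$ as long as possible.
Raghavan~\cite{Rag} performed the contractions in $\OO(n\log n)$ time, and reduced general walks on paths and cycles to this case in $\OO(n)$ time.
Narisada, Hendrian, Yoshinaka and Shinohara~\cite{NHYS} gave an online $\OO(n)$ time algorithm based on Manacher's algorithm for palindromes~\cite{Man}.
To our knowledge this is the best bound so far (Table~\ref{tab}).
It leaves room in two directions.
First, it is amortized, so it does not guarantee a constant delay after each letter.
Second, a string over $\sigma$ letters occupies only $\OO(n/\log_\sigma n)$ machine words.

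Both directions have been studied for palindromes.
Galil~\cite{Gal} recognized palindromes in real time.
Charalampopoulos, Pissis and Radoszewski~\cite{CPR} found a longest palindromic substring of a static packed string in $\OO(n/\log_\sigma n)$ time.
Our string is not static, since contractions delete its suffixes.
Rubinchik and Shur~\cite{RS} maintained palindromes under appending and deleting letters, and Shibata et al.~\cite{Shi} maintained the maximal palindromes of a trie in $\OO(\min\{\log h,\sigma\})$ worst-case time per leaf update, where $h$ is the height.
These two structures handle one letter per operation, at a cost that grows with the alphabet.

\begin{table}[t]
\caption{Total time of minimum path and cycle inference, and the guarantee for online input. The last row is for packed strings over an integer alphabet.\label{tab}}
\centering\footnotesize
\begin{tabular}{|l|c|c|c|l|}\hline
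Algorithms & \multicolumn{2}{c|}{path} & cycle & online update\\ \cline{2-3}
 & end-to-end & general & & \\ \hline
Aslam \& Rivest~\cite{AR} & $\OO(n^3)$ & $\OO(n^3)$ & $\OO(n^5)$ & --\\ \hline
Raghavan~\cite{Rag} & \multicolumn{3}{c|}{$\OO(n\log n)$} & --\\ \hline
Narisada et al.~\cite{NHYS} & \multicolumn{3}{c|}{$\OO(n)$} & amortized $\OO(1)$ per letter\\
 & \multicolumn{3}{c|}{} & (end-to-end walks)\\ \hline
This paper & \multicolumn{3}{c|}{$\OO(n/\log_\sigma n)$} & worst-case $\OO(1)$ per $\log_\sigma n$\\
 & \multicolumn{3}{c|}{} & letters (all walks on paths)\\ \hline
\end{tabular}
\end{table}

This paper achieves the optimum in both directions at once.
Our algorithm receives a machine word of letters and updates the minimum path in constant worst-case time, for every alphabet size $\sigma\le n^{\OO(1)}$ (Theorem~\ref{thm:main}).
The walk need not be end-to-end (Corollary~\ref{cor:path}).
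The minimum cycle is obtained in $\OO(n/\log_\sigma n)$ time, though only offline (Corollary~\ref{cor:cycle}).
Unlike the algorithm of~\cite{NHYS}, ours treats letters as integers.
Section~\ref{sec:lower} shows that comparisons of letters alone cannot give constant delay.

The main difficulty is that each letter in a word may trigger its own contraction, far back in the string.
We show that all possible sequences of such contractions form a tree with only $\OO(\log n)$ leaves, and that this tree can be searched in constant time.
From~\cite{NHYS} we take the strategy of keeping an irreducible prefix, Lemma~\ref{lem:unique}, and a variant of palindrome chains.
We also use Manacher's mirror argument.
Our dictionaries of suffix palindromes play the role of the direct links of~\cite{RS}, and as in Simon's string matching automata~\cite{Sim}, they store only the transitions that differ from a default one.

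\section{Preliminaries}
We write $[i:j]=\{i,\dots,j\}$ and $w[i:j]=w[i]\cdots w[j]$, and $\rev{w}$ for the reverse of $w$.
For $i\le0$ we let $w[i]$ be a sentinel $\$$ outside the alphabet.
A \emph{position} $c\in[0:|w|]$ is the gap after $w[c]$.
All palindromes in this paper have even length.
The \emph{radius} $\rho(c)$ is the largest $r\le|w|-c$ such that $w[c+j]=w[c+1-j]$ for all $j\in[1:r]$.

We say that $c$ \emph{reaches} $m$ if $c\le m\le c+\rho(c)$.
This depends only on $w[1:m]$.
In this case the \emph{prediction} of $c$ at $m$ is the sequence $w[2c-m]\,w[2c-m-1]\cdots$.
Thus $c$ reaches the end of $w[1:m]y$ if and only if its prediction begins with $y$.
By symmetry, if $c$ reaches $m$ and $c\le d\le m$, then
\begin{equation}\label{eq:mirror}
d\text{ reaches }m \iff \rho(2c-d)\ge m-d .
\end{equation}

A \emph{Z-shape} in $w$ is a pair $\pair{p,c}$ of positions with $\rho(p),\rho(c)\ge c-p>0$.
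It marks an occurrence of $x\rev{x}x$ that ends at $2c-p$.
Its \emph{width} is $|x|=c-p$, and $p$ and $c$ are its left and right \emph{pivots}.
\emph{Contracting} it deletes $w[p+1:2c-p]$.
The result has the prefix $w[1:p]$ and the suffix $w[c+1:|w|]$.
A string without Z-shapes is \emph{irreducible}.

\subsection*{Minimum graph inference from a walk}
We identify a path graph with the string of its edge labels.
\begin{theorem}[\cite{AR}]\label{thm:AR}
Every maximal sequence of contractions turns $T$ into the same irreducible string $\widehat T$, its \emph{Z-normal form}.
This is the minimum path graph that has an end-to-end walk with output $T$.
\end{theorem}

\begin{example}
The string $w=\mathtt{abcddcbaabccbb}$ is irreducible.
Appending $\mathtt c$ creates the Z-shape $\pair{11,13}$, whose contraction leaves $w[1:11]$.
Appending $\mathtt d$ to this creates $\pair{4,8}$.
So the two letters $\mathtt{cd}$ trigger two contractions, and the Z-normal form of $w\mathtt{cd}$ is $\mathtt{abcd}$.
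\end{example}

\subsection*{Model of computation}
We use the word RAM with words of $\Theta(\log n)$ bits, where $n$ is a known upper bound on the input length.
The alphabet is $[0:\sigma-1]$ with $2\le\sigma\le n^{\OO(1)}$, and strings are packed into words.
Let $\tau=\max\{1,\lfloor\alpha\log_\sigma n\rfloor\}$ for a small constant $\alpha>0$.

A \emph{record} is a string of $\mathrm{o}(\log n)$ bits.
We use finitely many functions of $\OO(\tau)$ letters and $\OO(1)$ records, each computable in time polynomial in the number of these letters and bits.
If $\tau\ge2$, then for small $\alpha$ and large $n$ their arguments have at most $\frac13\log n$ bits.
So we tabulate them in $\OO(\sqrt n)$ time and evaluate them \emph{by table} in constant time.
If $\tau=1$, we never use records, and the functions are evaluated directly in constant time.
The highest and lowest set bits of a word are also found in constant time.

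\begin{lemma}\label{lem:dict}
Given $N\le\log^{\OO(1)}n$ strings of a common length $\OO(\tau)$, each with a priority, one can build a dictionary in $N^{\OO(1)}$ time that answers the following query in constant time.
For a string $y$ of at most that length, it returns a stored string having the longest common prefix with $y$, of highest priority among the ties.
\end{lemma}
\begin{proof}
Fusion trees~\cite{FW,PT} on $N\le\log^{\OO(1)}n$ integers of $\OO(\log n)$ bits are built in $N^{\OO(1)}$ time and give the rank of any integer in constant time.
One of the two neighbors of $y$, padded with zero bits, attains the longest common prefix $z$.
The ranks of $z$ padded with zeros and with ones delimit the strings that begin with $z$.
We precompute the best string of every range of ranks.
\qed\end{proof}

The \emph{Patricia trie}~\cite{Mor} of a set of strings is the compacted binary trie of their encodings, in which each branching node stores only the index of the bit it tests.
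Following these tests on a string $y$ is called \emph{blind search}.
It leads to a stored string with the longest common prefix with $y$.
Suppose that the trie is a record and that its leaves tell us where to read the strings.
Then one blind search, one comparison and one table lookup suffice to insert a string, or to extract the subtrie of the strings with a given prefix.

\section{Z-shape reduction algorithm}
Throughout this section $w$ is irreducible.
We use the parameters
\[
B_k=2^k\tau,\qquad R_k=16B_k,\qquad L=R_1=32\tau,\qquad \Lambda=R_{\kappa+1},
\]
where $\kappa=\lceil\gamma\log\log n\rceil$ for a constant $\gamma$ fixed in Lemma~\ref{lem:wide}.
Note that $\Lambda=\log^{\OO(1)}n$.
A width $s$ is \emph{narrow} if $s\le L$, \emph{medium} if $L<s<\Lambda$, and \emph{wide} otherwise.

\subsection{Z-shape detection}
The first lemma restates the absence of Z-shapes.
\begin{lemma}\label{lem:sep}
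(a) Two positions of radius at least $r$ are more than $r$ apart.
(b) If $c<d$ and $c$ reaches $d$, then $\rho(d)<d-c$.
In particular, if $c<d$ both reach $m$, then $m-c>2(m-d)$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 1]{NHYS}}]\label{lem:unique}
If $u$ is reducible and $u[1:|u|-1]$ is irreducible, then $u$ has exactly one Z-shape, and its right pivot is the only position smaller than $|u|$ that reaches $|u|$.
\end{lemma}

We now name the Z-shapes that the next $\tau$ letters could complete.
\begin{defn}
An \emph{exit} at $m\le|w|$ is a pair $\pair{p,c}$ such that $c-p>L$, $p$ reaches $c$, $c$ reaches $m$, and $m<2c-p\le m+\tau$.
Its \emph{width} is $c-p$, its \emph{target} is $p$, and its \emph{right pivot} is $c$.
Its \emph{label} consists of the first $2c-p-m$ letters of the prediction of $c$ at $m$.
\end{defn}
An exit of width $s$ at $m$ satisfies $m-c\ge s-\tau>31\tau$ and $m-p\ge2s-\tau$.

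\begin{lemma}\label{lem:exit}
Let $\pair{p,c}$ be an exit at $m$ with label $\lambda$.
(a) Among the positions that reach $m$, only $c$ has a prediction beginning with $\lambda$.
(b) No position strictly between $p$ and $c$ reaches $c$.
Consequently, no label of an exit at $m$ is a prefix of the label of another.
\end{lemma}
\begin{proof}
The pair $\pair{p,c}$ is a Z-shape in $w[1:m]\lambda$.
Let $u$ be the shortest reducible prefix of this string.
Then $|u|>m$ and $c$ reaches $|u|$, so by Lemma~\ref{lem:unique} the Z-shape of $u$ is $\pair{p',c}$ for some $p'$.
From $m<2c-p'\le2c-p$ we get $p\le p'<p+\tau$.
Both $p$ and $p'$ reach $c$ in $w$, so $p'=p$ by Lemma~\ref{lem:sep}(a).
Hence $u=w[1:m]\lambda$, and Lemma~\ref{lem:unique} gives (a).
A position violating (b) would form a second Z-shape with $c$ in $u$.
\qed\end{proof}

\begin{lemma}\label{lem:cascade}
Suppose that $|y|\le\tau$ and $w[1:m]y$ has no narrow Z-shape.
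If no exit at $m$ has a label that is a prefix of $y$, then $w[1:m]y$ is irreducible.
If $y=\lambda y'$ for the label $\lambda$ of an exit $\pair{p,c}$ at $m$, then $w[1:m]y$ contracts to $w[1:p]y'$, which has no narrow Z-shape.
\end{lemma}
\begin{proof}
A Z-shape in $w[1:m]y$ ends after $m$ and has width greater than $L$.
So its right pivot is smaller than $m$, and it is an exit at $m$ whose label is a prefix of $y$.
This proves the first claim.

For the second, contract $\pair{p,c}$ and suppose that $\pair{p',c'}$ is a narrow Z-shape in $w[1:p]y'$.
It ends after $p$.
If $c'<p$, then $c'$ reaches $p$ and $p-c'<L$.
Since $p$ has radius greater than $L$ in $w$, this contradicts Lemma~\ref{lem:sep}(b).
If $c'\ge p$, the width is at most $\tau$, so the Z-shape lies in $w[p-L+1:p]y'$.
This string is also a suffix of $w[1:m]y$, a contradiction.
\qed\end{proof}

\subsection{Palindrome chains and exit trees}
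The \emph{chain} of $m$ is the sequence $a_0=m,a_1,a_2,\dots$, where $a_{j+1}$ is the largest position smaller than $a_j$ that reaches $a_j$.
It stops at a position $\Root(m)$ that no smaller position reaches.
The numbers $\ell_j=a_{j-1}-a_j$ are its \emph{legs}.

\begin{lemma}\label{lem:chain}
The legs are strictly increasing, and every position that reaches $m$ lies on the chain of $m$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sep}(b), $\ell_j\le\rho(a_j)<\ell_{j+1}$.
A position $c<m$ that reaches $m$ satisfies $c\le a_1$ and reaches $a_1$, so the second claim follows by induction.
\qed\end{proof}

Regard an exit at $v$ as an edge from $v$ to its target, and let $\Gamma(m)$ be the graph of everything reachable from $m$.
The narrowest exit at a vertex is \emph{heavy}, and the others are \emph{light}.
The \emph{path label} of a vertex is the concatenation of the labels on the way from $m$, and its \emph{depth} is the length of this string.
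The next lemma shows that these are well defined.

\begin{lemma}\label{lem:tree}
The graph $\Gamma(m)$ is a tree, and widths increase along every path.
For any $X\ge2$, its exits of width at most $X$ form a subtree with $\OO(\log X)$ light exits and $\OO(\log X)$ leaves.
A vertex $v$ of depth $\delta\le\tau$ has the path label $w[v-\delta+1:v]$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:exit}(b) and~\ref{lem:chain}, an exit at $a_i$ is $\pair{a_{j+1},a_j}$ for some $j>i$, and its width is $\ell_{j+1}$.
So all vertices lie on the chain of $m$, and widths increase along paths.
The vertices other than $m$ have radius greater than $L$ and are smaller than $m-L$.
Hence any two vertices are more than $L$ apart.
An edge into $a_{j+1}$ starts at most $\tau$ before $2a_j-a_{j+1}$, so there is at most one such edge, and $\Gamma(m)$ is a tree.

If the exit $\pair{a_{j+1},a_j}$ at $a_i$ is light, then $j\ge i+2$, and
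\[
\ell_{j+1}>a_i-a_j\ge\ell_j+\ell_{j-1}>2\ell_{j-1}.
\]
So among the light exits with $j$ of a given parity, each is more than twice as wide as the previous one.
There are thus $\OO(\log X)$ light exits of width at most $X$.
Each inner vertex of the subtree has exactly one heavy exit, so the number of leaves exceeds the number of light exits by one.

Finally, $w[1:m]$ followed by the path label of $v$ reduces to $w[1:v]$ by contractions of width greater than $L$.
Each of them preserves the last $\delta$ letters.
\qed\end{proof}

Lemmas~\ref{lem:exit} and~\ref{lem:cascade} now turn reduction into a search in a tree.
\begin{corollary}\label{cor:follow}
Suppose that $|y|\le\tau$ and $w[1:m]y$ has no narrow Z-shape.
The vertices of $\Gamma(m)$ whose path labels are prefixes of $y$ form a path from $m$.
If its last vertex $v$ has depth $\delta$, then the Z-normal form of $w[1:m]y$ is $w[1:v]\,y[\delta+1:|y|]$.
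\end{corollary}

\subsection{Outline of our algorithm}
We keep the Z-normal form $w$ of the input read so far in a packed array.
Algorithm~\ref{alg} processes the next piece $y$ of at most $\tau$ letters.
The function $\msf{Narrow}$ removes all narrow Z-shapes.
Then we follow $y$ in $\Gamma(m)$ using three functions, each of which returns the vertex reached and the unused suffix of $y$.
The function $\msf{Step}$ takes one exit whose label is a prefix of $y$, if there is one.
The functions $\msf{Medium}$ and $\msf{Wide}$ take as many medium exits and wide exits as possible, respectively.
The array is not changed before Line~\ref{line:write}.

\begin{algorithm2e}[t]
\caption{Appending a piece $y$ with $|y|\le\tau$}\label{alg}
$(m,y):=\msf{Narrow}(y)$\;
$(m,y):=\msf{Step}(m,y)$\;
\If{an exit was taken and $\tau\ge2$}{
  $(m,y):=\msf{Medium}(m,y)$\;
  $(m,y):=\msf{Step}(m,y)$\label{line:step}\;
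  \lIf{Line~\ref{line:step} took an exit}{$(m,y):=\msf{Wide}(m,y)$}
}
$w:=w[1:m]\,y$\label{line:write}\;
\lIf{$[m+1:m+|y|]$ contains a multiple $h$ of $\tau$}{$\msf{Pass}(h)$}
\end{algorithm2e}

Multiples of $\tau$ are called \emph{boundaries}.
There are two kinds of auxiliary data.
First, $\msf{Pass}(h)$ stores at the boundary $h$ a constant number of words that depend only on $w[1:h]$.
Truncating $w$ therefore requires no repair.
Second, for each $k\ge0$ and each multiple $H$ of $B_k$ there is a \emph{job} $(k,H)$, which computes a function of $w[1:H]$ in $\OO(2^{k/2})$ time and space.

A procedure \emph{works at height $m$} if it uses only $w[1:m]$, the data stored at boundaries $h\le m$, and the results of jobs $(k,H)$ with $H+B_k\le m$.
Each job $(k,H)$ will work at height $H$.
We assume that memory is initially zero; otherwise a cell is cleared the first time $|w|$ grows to the boundary that owns it.

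\begin{lemma}\label{lem:jobs}
The jobs can be run with constant work in each call of $\msf{Pass}$ so that job $(k,H)$ has been completed for the current $w[1:H]$ whenever $|w|\ge H+B_k$.
They use $\OO(n/\tau)$ words in total.
\end{lemma}
\begin{proof}
Job $(0,H)$ is run entirely in $\msf{Pass}(H+\tau)$.
For $k\ge1$, job $(k,H)$ is served at the boundaries $j\tau\in[H+1:H+B_k]$ such that $j$ has exactly $\lfloor(k-1)/2\rfloor$ trailing zero bits.
There are at least $2^{(k-1)/2}$ of them, and each boundary serves at most three jobs.
Each service advances the job by a sufficiently large constant number of steps, unless it has finished.
The job is restarted whenever the first of its boundaries is passed.

Suppose that $|w|\ge H+B_k$.
Since the last restart, $w$ has not been truncated below that first boundary, for otherwise the boundary would have been passed again.
So $w[1:H]$ is unchanged, and all the later boundaries of the job have been passed at least once.
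Hence the job is complete.
The space is $\sum_k\OO(2^{k/2}n/B_k)=\OO(n/\tau)$.
\qed\end{proof}

In the following subsections we specify the jobs and the stored data as they are needed.

\subsection{Radii and suffix palindromes}
Let $C(m)$ be the smallest position that reaches $m$.
We store $C(h)$ at every boundary $h$.

\begin{lemma}\label{lem:rad}
The following can be done in constant time at height $m$.
\begin{itemize}
\item[(a)] Decide whether $\rho(e)\ge r$, provided that $m\ge e+\frac98r$.
\item[(b)] List the positions of radius at least $r\ge\tau$ in an interval $I$ of length $\OO(r)$, provided that $m\ge\max I+\frac98r$.
\item[(c)] Given $C(m)$, decide whether a position $e\le m$ reaches $m$.
\end{itemize}
\end{lemma}
\begin{proof}
Job $(k,H)$ outputs the positions $e$ with $R_k\le H-e<3R_k$ whose radius in $w[1:H]$ is at least $R_k$, together with that radius.
There are $\OO(1)$ of them by Lemma~\ref{lem:sep}(a).

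If $r<R_0$, then (a) and (b) are done by table.
Otherwise let $R_k\le r<2R_k$, and let $H$ be the least multiple of $B_k$ with $H\ge e+r$.
Then $R_k\le H-e<3R_k$ and $H+B_k<e+r+2B_k\le e+\frac98r$.
So the output of job $(k,H)$ is available and answers (a).
In (b), only $\OO(1)$ values of $H$ arise.

For (c), let $c=C(m)$.
The answer is immediate if $e\le c$.
If $e>c$ and $m-e\ge e-c$, it is negative by Lemma~\ref{lem:sep}(b).
Otherwise we use~\eqref{eq:mirror} and (a), which applies because $2c-e+\frac98(m-e)<c+\frac18(e-c)\le m$.

It remains to implement job $(k,H)$.
By (b) at height $H$, it lists the $\OO(1)$ positions of radius at least $R_k/2$ in its range.
For each, it finds the last boundary $h\le H$ that the position reaches, by binary search with (c).
One comparison of $\tau$ letters then gives the radius in $w[1:H]$.
The time is $\OO(k+1)$.
\qed\end{proof}

Up to $\Theta(\log n)$ positions may reach $m$, and we must select one according to the next letters.
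The idea is that a position whose prediction differs from that of $C(m)$ is the mirror image of a maximal palindrome starting near $2C(m)-m$.
That palindrome was read long ago, so there has been time to put it into a dictionary.

\begin{lemma}\label{lem:select}
For every $m\le|w|$ there is a set $S(m)$ of $\OO(\log n)$ positions that reach $m$, including $C(m)$, with the following properties.
Every $d\le m-17\tau$ that reaches $m$ either is in $S(m)$ or predicts the same first $\tau$ letters as $C(m)$.
Given $C(m)$, the following can be done at height $m$.
\begin{itemize}
\item[(a)] List $S(m)$ in $\OO(\log n)$ time.
\item[(b)] Given $y$ with $|y|\le\tau$, find in constant time the member whose prediction has the longest common prefix with $y$, the smallest one among the ties.
\item[(c)] If $\tau\ge2$, compute in constant time the Patricia trie $P(m)$ of the first $\tau$ predicted letters of the members $d\ge m-\Lambda$, with the distances $m-d$ at the leaves.
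\end{itemize}
\end{lemma}
By Lemma~\ref{lem:sep}(b), $P(m)$ holds $\OO(\log\Lambda)$ members, so it is a record.
\begin{proof}
\emph{The dictionaries.}
A position $e$ is an \emph{entry} of a boundary $i$ if
\[
R_0\le e-i\le\rho(e)<e-i+2\tau .
\]
Its \emph{key} is $w[2e-i+1:2e-i+2\tau]$, and its \emph{level} is the $k$ with $R_k\le e-i<2R_k$.
By Lemma~\ref{lem:sep}(a), $i$ has at most one entry of each level.

Job $(k,H)$ is responsible for the boundaries $i$ with $H-5R_k-B_k<i\le H-5R_k$.
Their entries of level $k$ have radius at least $R_k$ and lie between $H-4R_k-B_k$ and $H-3R_k$.
The job lists the $\OO(1)$ such positions $e$ and computes $\min\{\rho(e),2R_k+2\tau\}$ by binary search.
Lemma~\ref{lem:rad} applies at height $H$, since $\frac98(2R_k+2\tau)\le3R_k$.
A position is an entry of at most two boundaries, so the job finds $\OO(1)$ boundaries $i$ with an entry of level $k$.

For each such $i$, the job collects all entries of level at most $k$, again by Lemma~\ref{lem:rad}.
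It builds the dictionary $D_k(i)$ of Lemma~\ref{lem:dict} on their keys, giving larger positions higher priority.
If $\tau\ge2$, it also builds the Patricia trie of the keys of those with $e-i\le\Lambda$, as a record.
Finally it sets bit $k$ of a word $\Mask(i)$.
All this takes $(k+1)^{\OO(1)}$ time.

Only one job ever writes a given bit of $\Mask(i)$.
A job remembers the $\OO(1)$ bits it has set and clears them when restarted.
Hence $D_k(i)$ and bit $k$ of $\Mask(i)$ are correct at every height at least $i+6R_k$.

\emph{The set $S(m)$.}
Let $c=C(m)$.
If $m-c<17\tau$, take $S(m)=\{c\}$.
Otherwise let $i$ be the least boundary with $i\ge2c-m$.
Put $m'=2c-i$ and $\Delta=m'-i$, so that $m-\tau<m'\le m$.
Consider $d$ with $c<d\le m'-R_0$ and its mirror image $e=2c-d$, for which $e-i=m'-d$.
By~\eqref{eq:mirror}, $d$ reaches $m'$ if and only if $\rho(e)\ge e-i$.
In that case $R_0\le e-i<\Delta/4$ by Lemma~\ref{lem:sep}(b).

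For such $d$ and $j\in[1:2\tau]$, the $j$th predicted letter at $m'$ is $w[2d-m'+1-j]$.
It lies in the palindrome $w[i+1:m']$, because $2(m'-d)+2\tau<\Delta$.
So it equals $w[2e-i+j]$.
The $j$th letter predicted by $c$ at $m'$ is $w[i+1-j]$.
Therefore either $e$ is an entry of $i$ and its key begins the prediction of $d$, or $\rho(e)\ge e-i+2\tau$ and $d$ predicts the same $2\tau$ letters as $c$.

Let $K$ be the largest $k\ge0$ with $6R_k\le\Delta$.
If there is none, let $K=-1$ and $R_{-1}=R_0/2$.
The highest set bit of $\Mask(i)$ among bits $0,\dots,K$ identifies a dictionary holding all entries of level at most $K$; if no such bit is set, there are no such entries.
Since $\Delta<12R_K$, only $\OO(1)$ further positions $e$ satisfy $2R_K\le e-i<\Delta/4$ and $\rho(e)\ge e-i$.
Lemma~\ref{lem:rad} finds them, as $e+\frac98\cdot\frac{\Delta}{4}<m'$.
The \emph{candidates} are $c$ and the mirror images of these entries and further positions.
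Let $S(m)$ consist of the candidates that reach $m$.
The previous paragraph gives the stated property of $S(m)$, and (a) is clear.

For (b), query the dictionary with $w[m'+1:m]y$, and compare the result directly with the $\OO(1)$ other candidates.
The winner reaches $m$ because $c$ does.
For (c), extract from the stored Patricia trie the keys beginning with $w[m'+1:m]$.
By table, remove this prefix, cut the trie after $\tau$ letters, convert the leaves to distances from $m$, and discard distances above $\Lambda$.
Then insert those of the $\OO(1)$ other candidates that belong to $P(m)$.
\qed\end{proof}

\begin{lemma}\label{lem:step}
At height $m$, one can compute $C(m)$ and $\msf{Step}(m,y)$ in constant time, and list all exits at $m$ in $\OO(\log n)$ time.
\end{lemma}
\begin{proof}
We have $C(0)=0$.
For $m>0$, let $h$ be the largest boundary smaller than $m$, and apply Lemma~\ref{lem:select}(b) at $h$ to $w[h+1:m]$.
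If $C(m)\le h-17\tau$, then $C(m)$ is in $S(h)$, since otherwise the smaller position $C(h)$ would also reach $m$.
So it is the position returned.
If $C(m)>h-17\tau$, it is found by table.
We take the smaller of the two answers that reach $m$.

By Lemma~\ref{lem:exit}(a), the right pivot of every exit at $m$ is in $S(m)$.
Moreover, if the label is a prefix of $y$, the right pivot is the answer of Lemma~\ref{lem:select}(b).
So it suffices to decide in constant time whether a given member $c<m-31\tau$ is the right pivot of an exit.
The target must be a position $p\in[2c-m-\tau:2c-m-1]$ of radius at least $L$.
There is at most one, and we find it by table.
We then check $c-p>L$ and $\rho(p)\ge c-p$.
Lemma~\ref{lem:rad}(a) applies since $c+(c-p)/8\le m$.
\qed\end{proof}

\subsection{Narrow Z-shapes}
Narrow contractions caused by $\tau$ letters may together delete $\Theta(\tau^2)$ letters, too many to index a table.
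However, the endangered suffix has a short description.
Call $\beta$ a \emph{barrier} if no position in $[\beta-L:\beta-1]$ reaches $\beta$, and let $\beta(m)$ be the first barrier on the chain of $m$.
The legs between $m$ and $\beta=\beta(m)$ are increasing and at most $L$.
The \emph{summary} of $m$ consists of the set of these legs, as $L$ bits, and the string $w[\beta-2L+1:\beta]$.
We store the summary of every boundary.

\begin{lemma}\label{lem:narrow}
The summary of $m$ and $\beta(m)$ can be computed in constant time at height $m$.
Given $y$ with $|y|\le\tau$, the function $\msf{Narrow}(y)$ finds in constant time $m\le|w|$ and $y'$ with $|y'|\le\tau$ such that $wy$ reduces to $w[1:m]y'$ and this string has no narrow Z-shape.
\end{lemma}
\begin{proof}
On the chain, $w[a_j+1:a_{j-1}]$ is the reverse of the last $\ell_j$ letters of $w[1:a_j]$.
So the summary of $m$ determines $m-\beta(m)$ and the whole string $U(m)=w[\beta(m)-2L+1:m]$.
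Let $h$ be the largest boundary smaller than $m$.
The chain of $m$ cannot jump over $\beta(h)$ by a leg of length at most $L$, because the lower end of that leg would reach $\beta(h)$.
Hence $\beta(m)\ge\beta(h)$, and $U(h)\,w[h+1:m]$ determines the summary of $m$.
We obtain it by table from the summary of $h$ and $w[h+1:m]$.

Let $\beta=\beta(|w|)$, and let $\pair{p,c}$ be a narrow Z-shape in any string with prefix $w[1:\beta]$.
It ends after $\beta$.
If $p<\beta$, then the larger of the pivots smaller than $\beta$ reaches $\beta$ from a distance at most $L$, which is impossible.
So $p\ge\beta$, and the contraction preserves $w[1:\beta]$.
Thus all narrow contractions can be carried out inside $U(|w|)\,y$.
At each stage the string is a prefix of $w$ followed by at most $\tau$ letters.
Each contraction preserves this form, since the Z-shape ends beyond that prefix.
So the final pair $(|w|-m,y')$ is obtained by table from the summary of $|w|$ and $y$.
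\qed\end{proof}

\subsection{Wide and medium exits}
In this subsection $\tau\ge2$.
Targets of wide exits are rare, so we can afford to build their trees explicitly.

\begin{lemma}\label{lem:wide}
If $p$ is the target of a wide exit at some $m\le|w|$, then $\msf{Wide}(p,y)$ takes constant time.
\end{lemma}
\begin{proof}
Job $(\kappa,H)$ also treats the at most one position $p$ of radius at least $R_\kappa$ with $H-2R_\kappa-B_\kappa<p\le H-2R_\kappa$.
Using Lemma~\ref{lem:step}, it builds the part of $\Gamma(p)$ of depth at most $\tau$.
This has $\OO(\tau\log n)$ vertices by Lemma~\ref{lem:tree}.
The job stores their path labels, padded with $\$$, in a dictionary of Lemma~\ref{lem:dict}.
For each vertex and each $t\le\tau$ it also stores the deepest ancestor of depth at most $t$.
The time is $\log^{\OO(1)}n$ with an exponent independent of $\gamma$.
We fix $\gamma$ so that this is $\OO(2^{\kappa/2})$.

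If $p$ is the target of a wide exit at $m$, then $m\ge p+2\Lambda-\tau\ge p+2R_\kappa+2B_\kappa$, so the job is complete.
All exits of $\Gamma(p)$ are wide, since widths increase.
We find a path label with the longest common prefix with $y$, say of length $t$, and return the ancestor stored for $t$.
By Lemma~\ref{lem:exit}, this is the deepest vertex whose path label is a prefix of $y$.
\qed\end{proof}

For medium exits there is no time to build trees explicitly, but their shapes fit into records.
Let $\Gamma'(m)$ be the subtree of medium exits of $\Gamma(m)$.
Its paths have fewer than $\Lambda$ edges.
So depths are at most $\Lambda\tau$ and distances from $m$ are at most $2\Lambda^2$, and these numbers have $\OO(\log\log n)$ bits.

The \emph{skeleton} $\Sk(m)$ is a binary decision tree that tests bits of a string $y$, reading missing bits as zeros.
Its leaves correspond to the maximal paths of $\Gamma'(m)$.
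A leaf describes its path, cut at the light exits into \emph{segments}.
For each segment it gives the distance from $m$ to the first vertex, and the depths of the first and last vertices.
By Lemma~\ref{lem:tree}, a skeleton has $\OO((\log\log n)^3)$ bits, so it is a record.

We define the skeleton recursively.
If there is no medium exit at $m$, it is a single leaf.
Otherwise, restrict $P(m)$ to the right pivots of the medium exits, which lie in distinct leaves by Lemma~\ref{lem:exit}(a).
Replace the leaf of each exit $\pair{p,c}$ by $\Sk(p)$.
In this copy, shift the tested bits and the depths by the length of the label, increase the distances by $m-p$, and add the exit at the front of every path.
Since the labels are not prefixes of one another, the tests leading to an exit all fall within its label.
By induction we obtain the following property.
\begin{itemize}
\item[$(*)$] The path selected by $y$ in $\Sk(m)$ contains every vertex of $\Gamma'(m)$ whose path label is a prefix of $y$.
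\end{itemize}

\begin{lemma}\label{lem:skel}
The medium exits at $m$ and $\Sk(m)$ can be computed in constant time at height $m$.
\end{lemma}
\begin{proof}
At each boundary $h$ we store a record $W(h)$ with one field for each $k\in[1:\kappa]$.
It is a copy of $W(h-\tau)$, except that field $k$ is refreshed if $h/\tau$ has exactly $k$ trailing zero bits.
A refresh at $h$ writes all triples $(h-p,h-c,\Sk(p))$ such that $p$ reaches $c$ and
\[
R_k\le c-p<2R_k,\qquad \rho(c)\ge R_k/2,\qquad h<2c-p\le h+3B_k .
\]
These conditions imply $h-2R_k<c\le h-13B_k$.
So Lemma~\ref{lem:rad} applies at height $h$.
It lists the $\OO(1)$ choices of $c$, lists the $\OO(1)$ choices of $p$ for each, and tests whether $p$ reaches $c$.
Each $\Sk(p)$ is computed in constant time at the smaller height $p$.
Thus a refresh takes constant time, and $W(h)$ has $\OO((\log\log n)^4)$ bits.

Let $\pair{p,c}$ be a medium exit at $m$ with $R_k\le c-p<2R_k$.
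The last refresh of field $k$ at a boundary $h\le m$ has $h>m-2B_k$.
So $h<2c-p\le h+3B_k$.
Also $\rho(c)\ge R_k-\tau\ge R_k/2$, and hence the exit is in the field.
Conversely, a triple in the field is a medium exit at $m$ exactly when $c-p>L$, $m<2c-p\le m+\tau$, and $c$ occurs in $P(m)$.
The distance $m-h$ is determined by $m\bmod\Lambda$, since $2B_k$ divides $\Lambda$.
Therefore one table lookup on $P(m)$, $m\bmod\Lambda$ and the last record $W$ at or before $m$ finds the medium exits and carries out the recursive definition of $\Sk(m)$.
\qed\end{proof}

\begin{lemma}\label{lem:medium}
If $p$ is the target of an exit at some $m\le|w|$, then $\msf{Medium}(p,y)$ takes constant time.
\end{lemma}
\begin{proof}
We first show how to move along heavy medium exits.
Let $q=\lceil\sqrt\tau\rceil$.
For each position $v$ of radius at least $R_0$ we store two lists at the first boundary $h\ge v+R_0$; there is at most one such $v$ for each $h$, and it is found by table.
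The \emph{near list} describes the vertices reached from $v$ by $1,2,\dots,q$ heavy medium exits, as far as they exist.
The \emph{far list} does the same for $q,2q,\dots,q^2$ exits.
Each item gives the distance from $v$ and the total label length, so both lists are records.

The near list of $v$ is obtained by table from that of the target of its heavy exit, which Lemma~\ref{lem:skel} provides.
The far list is obtained by table from that of the $q$th vertex.
These earlier lists are present, because the target of an exit has radius greater than $L$ and lies more than $L$ before the position of the exit.
Given $t\le\tau\le q^2$, one lookup in a far list and one in a near list find the last vertex on the heavy path from $v$ with total label length at most $t$.

Now let $\pi$ be the path selected by $y$ in $\Sk(p)$.
For any $t\le\tau$ we can find the last vertex of $\pi$ of depth at most $t$ in constant time.
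Indeed, we take the last segment that starts at depth at most $t$.
We then move along heavy exits from its first vertex, up to depth $t$ or the end of the segment, whichever comes first.

Do this for $t=|y|$, and obtain a vertex $v$ of depth $\delta$.
Its path label is $w[v-\delta+1:v]$ by Lemma~\ref{lem:tree}.
Let $t'$ be the length of the longest common prefix of this label and $y$.
By $(*)$, the last vertex of $\pi$ of depth at most $t'$ is the deepest vertex of $\Gamma'(p)$ whose path label is a prefix of $y$.
We return it.
\qed\end{proof}

\subsection{Correctness and complexity of the algorithm}
\begin{theorem}\label{thm:main}
Let $2\le\sigma\le n^{\OO(1)}$.
After $\OO(\sqrt n)$ time preprocessing that depends only on $n$ and $\sigma$, the Z-normal form of a string of length at most $n$ can be maintained deterministically in $\OO(1)$ worst-case time per appended piece of at most $\lceil\log_\sigma n\rceil$ letters, using $\OO(n/\log_\sigma n)$ words.
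In particular, the Z-normal form of a packed string is computed in $\OO(n/\log_\sigma n)$ time.
\end{theorem}
\begin{proof}
Split each piece into $\OO(1)$ pieces of at most $\tau$ letters and apply Algorithm~\ref{alg} to each.
By Lemma~\ref{lem:narrow}, the hypothesis of Corollary~\ref{cor:follow} holds after the first line.
If $\tau=1$, then $y$ can match at most one exit.
Otherwise, by Lemma~\ref{lem:tree}, the exits matched by $y$ are some medium ones followed by some wide ones.
No matching medium exit remains after $\msf{Medium}$, so Line~\ref{line:step} can only take a wide exit, and $\msf{Wide}$ takes the rest.
Hence Line~\ref{line:write} produces the Z-normal form, by Corollary~\ref{cor:follow} and Theorem~\ref{thm:AR}.
That line resets a length and writes at most $\tau$ letters.
The functions called before it take constant time by Lemmas~\ref{lem:step}, \ref{lem:narrow}, \ref{lem:wide} and~\ref{lem:medium}.

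The call $\msf{Pass}(h)$ first serves the jobs.
It then computes $C(h)$, the summary of $h$ and, if $\tau\ge2$, the record $W(h)$ and the near and far lists.
Each of these takes constant time and uses only data stored at smaller boundaries and jobs $(k,H)$ with $H+B_k\le h$.
Those jobs are complete by Lemma~\ref{lem:jobs}, and they work at heights $H<h$.
So all data are correct, by induction on the sequence of calls.
The space is $\OO(1)$ words per boundary, $\OO(n/\tau)$ for the jobs, and $\OO(\sqrt n)$ for the tables.
\qed\end{proof}

We turn to walks that are not end-to-end.
Their reduction to the end-to-end case goes back to~\cite{AR,Rag}.
Since we need its exact form, we include a proof.
As in~\cite{NHYS}, graphs may have loops and parallel edges, so a cycle may have one or two vertices.

Let $l_0=0$, and let $l_{j+1}$ be the center of the shortest nonempty prefix palindrome of $w[l_j+1:m]$, as long as there is one.
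Write $\Left(m)$ for the last term.

\begin{lemma}\label{lem:general}
Let $T$ be nonempty, $w=\widehat T$, $r=\Root(|w|)$ and $v=w[\Left(r)+1:r]$.
Then $v$ is a minimum path graph having a walk with output $T$.
If $t$ is the smallest period of $v$, then the cycle labeled $v[1:t]$ is a minimum such cycle.
\end{lemma}
\begin{proof}
The strings $zx\rev{x}$ and $\rev{x}xz$ are outputs of walks on the paths $zx$ and $xz$, respectively.
By composing walks, $T$ is the output of a walk on $v$, and hence of one on the cycle $v[1:t]$.

The string $v$ is irreducible and has no nonempty prefix or suffix palindrome.
We claim that contractions preserve the property of containing $v$ or $\rev v$.
Consider a Z-shape $\pair{p,c}$ in a string $u$ and an occurrence of $v$ or $\rev v$ in $u$.
If one pivot is strictly inside the occurrence, then so is its palindrome of radius $c-p$, and so is the other pivot.
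Then the whole Z-shape is inside, which is impossible.
Thus the occurrence lies in $u[1:p]$, in $u[c+1:|u|]$, or in $u[p+1:c]$.
The first two strings survive the contraction, and the third is the reverse of a suffix of $u[1:p]$.
This proves the claim.

Suppose that $T$ is the output of a walk on a path $u$.
Extend this walk to an end-to-end walk with output $z'Tz$.
If an end-to-end walk turns, then one of its shortest straight runs is neither the first nor the last.
That run and its neighbors give a Z-shape whose contraction leaves an end-to-end walk.
So $z'Tz$ reduces to $u$.
It also reduces to $z'wz$, which contains $v$.
By the claim and Theorem~\ref{thm:AR}, $\widehat u$ contains $v$ or $\rev v$, and so $|v|\le|u|$.

Now let $u$ label a minimum cycle, and let $U$ be the two-sided infinite repetition of $u$.
Then $T$ is the output of a walk on a finite substring of $U$.
If $U$ has no Z-shape, the previous paragraph shows that $U$ contains $v$ or $\rev v$, so $t\le|u|$.
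Otherwise take a Z-shape of width $s$ in $U$, and rotate $u$ to start at its left pivot.

If $2s\ge|u|$, then $U$ is symmetric about this pivot and $u=\rev u$.
Every walk on $U$ then folds to a walk on the path $u$, so $t\le|v|\le|u|$.
If $2s<|u|$, then $u=\rev{x}xz$ with $|x|=s$ and $z$ nonempty, and $x$ is a suffix of $u$.
So $x$ is a suffix of $xz$, and hence of a power of $z$.
Then $u$ is the output of a closed walk on the cycle $z$, which goes $s$ steps backward, $s$ steps forward, and once around.
So $T$ is also an output on this shorter cycle, a contradiction.
\qed\end{proof}

\begin{corollary}\label{cor:path}
Within the bounds of Theorem~\ref{thm:main}, one can maintain a minimum path graph for general walks, given as an interval of the array $w$.
\end{corollary}
\begin{proof}
We show how to compute $\Root(m)$ and $\Left(m)$ in constant time at height $m$.
Store $\Root(c)$, for each $c$ of radius at least $R_0$, at the first boundary $h\ge c+R_0$.
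Let $\beta=\beta(m)$ and $c=C(\beta)$.
If $c=\beta$, then $\Root(m)=\beta$.
Otherwise $c<\beta-L$, so $\Root(c)$ is already stored, and it equals $\Root(m)$ by Lemma~\ref{lem:chain}.

Store $\Left(h)$ at each boundary $h$.
Let $h<m\le h+\tau$ and $l=\Left(h)$.
If $h-l\le2L$, we get $\Left(m)$ by table from $w[l+1:m]$.
Otherwise a next term $l'$ must satisfy $h<2l'-l\le m$, and its radius is at least $l'-l>L$.
At most one position in this range has radius at least $L$.
We find it by table, and test whether it reaches $2l'-l$ by Lemmas~\ref{lem:rad}(c) and~\ref{lem:step}.
The differences $l_{j+1}-l_j$ increase by Lemma~\ref{lem:sep}(a).
So the palindrome of a term after $l'$ would end beyond $h+L>m$, and there is no such term.
\qed\end{proof}

\begin{corollary}\label{cor:cycle}
Given a packed string $T$ of length $n$, a minimum cycle having a walk with output $T$ can be computed in $\OO(n/\log_\sigma n)$ time.
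\end{corollary}
\begin{proof}
Compute $v$ by Corollary~\ref{cor:path}.
Kociumaka, Radoszewski, Rytter and Wale\'n~\cite{KRRW} preprocess a packed text of length $n$ deterministically in $\OO(n/\log_\sigma n)$ time so that the periods of any substring are reported, as arithmetic progressions, in $\OO(\log n)$ time.
Apply this to $v$ padded to length $n$, and use Lemma~\ref{lem:general}.
\qed\end{proof}

\section{Lower bounds}\label{sec:lower}
The total time in Theorem~\ref{thm:main} is optimal, even for computing only $|\widehat T|$.
The string $\mathtt{abab}\cdots$ is irreducible, while flipping any letter other than the first and the last creates $\mathtt{aaa}$ or $\mathtt{bbb}$.
So a deterministic algorithm must read $\Omega(n/\log_\sigma n)$ words of it.

The algorithm of~\cite{NHYS} accesses letters only through equality tests.
No algorithm of that kind has constant delay.

\begin{proposition}
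Consider a deterministic online algorithm that reports the length of the Z-normal form after every letter, over an alphabet of at least $\log_2 n+1$ letters.
If it accesses letters only through equality tests, it needs $\Omega(\log n)$ tests for some letter.
With order comparisons it needs $\Omega(\log\log n)$.
\end{proposition}
\begin{proof}
Take distinct letters $t_1,\dots,t_k$.
Let $v_0$ be empty and $v_j=v_{j-1}t_jt_jv_{j-1}$, so that $|v_j|=2^{j+1}-2$.
The positions of positive radius in $v_k$ are the centers of the copies of $v_1,\dots,v_k$.
A copy of $v_j$ is never flanked by two equal letters, so its center has radius $2^j-1$.
This center is at distance at least $2^j$ from the center of any other copy of $v_{j'}$ with $j'\ge j$.
Hence $v_k$ is irreducible, and it stays so when a new letter is appended.

On the other hand, write $v_{j-1}=x\rev x$ and $z=\rev{x}t_j$.
Then $v_kt_j$ ends with $z\rev{z}z$, and its Z-normal form is a prefix of $v_k$ of length $|v_k|+1-2^j$.
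So the $k+1$ choices of the last letter give different answers.
With equality tests, a new letter must be compared with each of $t_1,\dots,t_k$.
With order comparisons, $\Omega(\log k)$ are needed.
Take the largest $k$ with $2^{k+1}-1\le n$.
\qed\end{proof}

We have not shown that the minimum cycle can be maintained with constant delay, and we leave this question open.

\end{document}
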